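\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\cone}{\hat{\Gamma}}
\newcommand{\dG}{d_{\Gamma}}

\begin{document}

\title[The conjugacy problem]{A short solution of the conjugacy problem for relatively hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bumagin proved that a group which is hyperbolic relative to finitely many subgroups, in the strong sense of Farb, has solvable conjugacy problem whenever these subgroups do. We give a short proof that starts from Farb's definition. Apart from Farb's solution of the word problem, it uses only the four-point inequality and bounded coset penetration for $3$-quasi-geodesics. Hyperbolic and parabolic elements are handled by the same argument.
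\end{abstract}

\maketitle

\section{Introduction}

A relatively hyperbolic group, in the sense of Gromov \cite{Gr}, is negatively curved away from the cosets of a few \emph{parabolic subgroups}. The model is the fundamental group of a finite-volume hyperbolic manifold, together with its cusp subgroups. Farb \cite{Farb} expressed this by two conditions: the Cayley graph becomes hyperbolic when the cosets are coned off, and its quasi-geodesics have the Bounded Coset Penetration (BCP) property. When both hold, one speaks of relative hyperbolicity \emph{in the strong sense} (Definition~\ref{d:strong}). The following theorem was announced by Gromov and proved by Bumagin \cite[Theorem 1.1 and Section 5.6]{Bu1}. Our purpose is to give it a short proof.

\begin{thm}\label{t:conj}
Suppose that a finitely generated group $G$ is hyperbolic, in the strong sense, relative to finitely generated subgroups $H_1,\dots,H_r$. If each $H_j$ has solvable conjugacy problem, then so does $G$.
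\end{thm}

As Bumagin points out, an example of Collins and Miller \cite{CM} shows that the BCP property cannot be omitted. She applies the theorem to finite-volume manifolds of pinched negative curvature and to finitely generated fully residually free groups.

Like the earlier proofs, ours takes the word problem as known. This is the only theorem about relatively hyperbolic groups that the argument quotes.

\begin{thm}[{\cite[Theorem 3.7]{Farb}; for several subgroups see \cite[Section 5.1]{Os}}]\label{t:word}
Let $G$ be a finitely generated group, hyperbolic in the strong sense relative to finitely generated subgroups $H_1,\dots,H_r$. If each $H_j$ has solvable word problem, then so does $G$.
\end{thm}

We make no attempt to bound a conjugating element. We show instead that one can pass between two conjugate elements by decidable moves, without leaving a ball of known radius. Lengths in the next statement are ordinary word lengths in $G$, for the generating set of Section~\ref{s:farb}.

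\begin{thm}\label{t:chain}
Let $G$ be hyperbolic relative to $H_1,\dots,H_r$ in the strong sense. There are positive integers $K$ and $\delta$ with the following property. Let $u,v\in G$ be conjugate elements of length at most $N$, where $N\ge1$ is an integer, and put
\[
M=K(N+2)(N+2\delta).
\]
Then there is a sequence $u=u_0,u_1,\dots,u_n=v$ of elements of length at most $M$ such that, for each $i<n$, the elements $u_i$ and $u_{i+1}$ either
\begin{enumerate}
\item[(a)] are conjugate by an element of length at most $M$, or
\item[(b)] lie in a common subgroup $H_j$ and are conjugate in $H_j$.
\end{enumerate}
\end{thm}

Thus conjugacy in $G$ is connectivity in a finite graph, and Theorem~\ref{t:conj} follows once we check that this graph can be computed.

The proof in \cite{Bu1} goes through the ways in which the four sides of a conjugacy quadrilateral can penetrate a coset, controls chains of shared cosets called cascades, and gives a separate algorithm for parabolic elements. Osin \cite{Os} treated hyperbolic elements by developing a theory of symmetric geodesics. Quantitative versions are due to Ji, Ogle and Ramsey \cite{JOR}, O'Connor \cite{OC}, Bumagin \cite{Bu2}, and Antol\'in and Sale \cite{AS}. The closest arguments to ours are those of O'Connor and of Karpinski \cite{Ka}, who considers finite lists of elements. These are brief, but they import their main estimates from \cite[Section 3]{Os}, and they must go back into the proofs of those estimates to see how the constants grow. The proof in \cite{AS} rests on Osin's inequality for polygons \cite{Os2} and on a special generating set constructed in \cite{AC}. We need none of these results. We also use only one BCP constant, so the question of whether the BCP function is computable never arises. On the other hand, our algorithm is slow; for efficient ones see \cite{Bu2,AC}.

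Several of our ingredients are borrowed. Lemma~\ref{l:sync}, on shortest conjugators, is an observation of Osin \cite[Section 3.4]{Os}, and the existence of some bound on the lengths of the $u_i$ is \cite[Theorem 3.37]{Os}. Lemmas~\ref{l:corner} and~\ref{l:disp} are standard metric geometry. Lemma~\ref{l:bgi} is a bounded geodesic image statement in the manner of Masur and Minsky \cite{MM}. For cosets of parabolic subgroups such statements are found in Sisto \cite[Section 1]{Si}, who also uses the nearest-point device of Lemma~\ref{l:corner}, and in \cite[Lemma 2.8]{FPS}; we derive ours directly from the definition. Chains of short conjugates are used for parabolic elements in \cite[Section 5.4]{Bu1}. Our contribution is the way these pieces are combined. The main point is Lemma~\ref{l:short}: when the conjugacy quadrilateral is cut in two, the long sides of one of the halves avoid any given cone vertex, and we estimate the projection to that coset by going around that half. This replaces the case analysis, the cascades and the estimates for symmetric geodesics.

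\section{Relative hyperbolicity according to Farb}\label{s:farb}

Let $G$ and its subgroups $H_1,\dots,H_r$ be finitely generated. The notion defined below does not depend on the finite generating set of $G$ (see \cite{Farb,Os}). As usual, we take a finite symmetric generating alphabet $S$ that contains disjoint symmetric alphabets $S_j$ generating the $H_j$, with no letter representing $1$. Let $\Gamma$ be the Cayley graph, let $\dG$ be its metric, and write $|x|=\dG(1,x)$. A \emph{coset} always means a left coset $xH_j$, with the index $j$ remembered.

\begin{defn}[Coned-off graph]
For each coset $A$, add to $\Gamma$ a \emph{cone vertex} $\hat A$, joined to each element of $A$ by an edge of length $\frac12$. Discard the edges of $\Gamma$ labelled by letters of the $S_j$. The resulting graph is $\cone$, and its path metric is $d$.
\end{defn}

The group $G$ acts on $\cone$ by isometries, and $d\le\dG$ on $G$. An edge path \emph{crosses $A$ from $a$ to $b$} if $a,\hat A,b$ are consecutive vertices on it. A path is a \emph{$P$-quasi-geodesic} if the length of each of its subpaths is at most $P$ times the distance between the ends of that subpath. In particular, such a path has no self-intersections.

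\begin{defn}[Strong relative hyperbolicity \cite{Farb}]\label{d:strong}
The group $G$ is \emph{hyperbolic relative to $H_1,\dots,H_r$ in the strong sense} if $\cone$ is a hyperbolic space and the following \emph{BCP property} holds. For each $P\ge1$ there is a number $c(P)$ such that, for any $P$-quasi-geodesics $\alpha,\beta$ from $x\in G$ to $y\in G$ and any coset $A$:
\begin{enumerate}
\item if $\alpha$ crosses $A$ from $a$ to $b$ and $\beta$ avoids $\hat A$, then $\dG(a,b)\le c(P)$;
\item if $\alpha$ crosses $A$ from $a$ to $b$ and $\beta$ crosses $A$ from $a'$ to $b'$, then $\dG(a,a')\le c(P)$ and $\dG(b,b')\le c(P)$.
\end{enumerate}
\end{defn}

In \cite{Farb,Bu1} the edges labelled by $S_j$ are kept, but a path in $\Gamma$ is read in $\cone$ by rerouting its maximal $S_j$-subwords through cone vertices. This comes to the same thing. Each discarded edge is parallel to a path of length $1$ through a cone vertex, so no distance has changed. Moreover, each of our $P$-quasi-geodesics between elements of $G$ comes from a relative $P$-quasi-geodesic without backtracking, obtained by replacing its crossings with shortest words in the $S_j$.

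\section{Notation}\label{s:notation}

From now on $G$ satisfies Definition~\ref{d:strong}. We fix an integer $K\ge\max\{1,2c(3)\}$. We use hyperbolicity in its four-point form \cite[III.H.1.20--1.22]{BH}: there is an integer $\delta\ge1$ such that, for all $x,y,z,w\in\cone$,
\begin{equation}\label{e:four}
d(x,y)+d(z,w)\le\max\{d(x,z)+d(y,w),\ d(x,w)+d(y,z)\}+2\delta .
\end{equation}

Geodesics are taken in $\cone$. A geodesic between elements of $G$ is a concatenation of \emph{steps} of length $1$, each of which is an edge of $\Gamma$ or a crossing of a coset.

Let $u,v,N,M$ be as in Theorem~\ref{t:chain}. Among all $g\in G$ with $ug=gv$, choose one for which the integer $n=d(1,g)$ is smallest. Let $p\colon[0,n]\to\cone$ be a geodesic from $1$ to $g$, parametrized by length. Its translate $q=up$ is a geodesic from $u$ to $ug=gv$. Their ends satisfy
\[
\dG(1,u)\le N,\qquad \dG(g,ug)=|v|\le N .
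\]
For $i=0,1,\dots,n$ put
\[
g_i=p(i)\in G,\qquad u_i=g_i^{-1}ug_i .
\]
Then $u_0=u$, $u_n=v$ and $|u_i|=\dG(g_i,ug_i)$. We shall see that this is the sequence required in Theorem~\ref{t:chain}.

\section{Geodesics in the coned-off graph}\label{s:geod}

The three lemmas of this section do not use the BCP property.

\begin{lem}\label{l:corner}
Let $\gamma$ be a geodesic starting at $x$, and let $z$ be a point of $\gamma$ nearest to a point $w$. Then the part of $\gamma$ from $x$ to $z$, followed by any geodesic from $z$ to $w$, is a $3$-quasi-geodesic.
\end{lem}

\begin{proof}
It is enough to consider a point $e$ on the first piece and a point $f$ on the second. We have
\[
d(z,f)=d(z,w)-d(f,w)\le d(e,w)-d(f,w)\le d(e,f).
\]
So the subpath between them has length $d(e,z)+d(z,f)\le d(e,f)+2d(z,f)\le3d(e,f)$.
\end{proof}

\begin{lem}\label{l:sync}
If $p(s)=q(t)$, then $s=t$.
\end{lem}

\begin{proof}
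The elements $ug$ and $u^{-1}g$ also conjugate $u$ to $v$. Switch from one of $p,q$ to the other at their common point. By the minimality of $n$,
\[
n\le d(1,ug)\le s+(n-t),\qquad n\le d(1,u^{-1}g)=d(u,g)\le t+(n-s).\qedhere
\]
\end{proof}

\begin{lem}\label{l:disp}
For every $i$ we have $d(g_i,ug_i)\le N+2\delta$.
\end{lem}

\begin{proof}
Going along $q$ gives $d(ug_i,g)\le(n-i)+N$ and $d(ug_i,1)\le i+N$. Also $d(g_i,1)=i$ and $d(g_i,g)=n-i$. Now \eqref{e:four}, applied to $g_i,ug_i,1,g$, yields $d(g_i,ug_i)+n\le n+N+2\delta$.
\end{proof}

When there are no parabolic subgroups, Lemma~\ref{l:disp} already proves Theorem~\ref{t:chain}. In general we must also bound the distances travelled inside cosets.

\section{Relatively hyperbolic groups}\label{s:relhyp}

\subsection{Projections to cosets}

For a coset $A$ and $x\in G$, let $\pi_A(x)$ be the set of elements of $A$ that are nearest to $x$ in the metric $d$. These are exactly the vertices from which geodesics starting at $x$ enter $\hat A$. The set $\pi_A(x)$ is non-empty, and it equals $\{x\}$ if $x\in A$. Put
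\[
d_A(x,y)=\sup\{\dG(a,b): a\in\pi_A(x),\ b\in\pi_A(y)\}.
\]
The function $d_A$ is symmetric and satisfies the triangle inequality. By definition,
\begin{equation}\label{e:cross}
\text{if a geodesic from $x$ to $y$ crosses $A$ from $a$ to $b$, then } \dG(a,b)\le d_A(x,y).
\end{equation}
The next lemma contains our only use of the BCP property.

\begin{lem}\label{l:bgi}
If a geodesic $\gamma$ from $x\in G$ to $y\in G$ avoids $\hat A$, then $d_A(x,y)\le K$.
\end{lem}

\begin{proof}
Let $z$ be a point of $\gamma$ nearest to $\hat A$; it is a vertex. Fix a geodesic from $z$ to $\hat A$, and let $b\in A$ be its last vertex before $\hat A$. Follow $\gamma$ from $x$ to $z$, and then this geodesic as far as $b$. By Lemma~\ref{l:corner} we get a $3$-quasi-geodesic $\beta$ from $x$ to $b$, and it avoids $\hat A$.

Let $a\in\pi_A(x)$ with $a\ne b$, and let $\sigma$ be a geodesic from $x$ to $\hat A$ through $a$. The only element of $A$ on $\sigma$ is $a$, so $b\notin\sigma$. As all edges have length at least $\frac12$, the vertex $\hat A$ is a point of $\sigma$ nearest to $b$. By Lemma~\ref{l:corner} again, $\sigma$ followed by the edge from $\hat A$ to $b$ is a $3$-quasi-geodesic $\alpha$ from $x$ to $b$. It crosses $A$ from $a$ to $b$. Comparing $\alpha$ with $\beta$, we obtain $\dG(a,b)\le c(3)$.

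Thus all of $\pi_A(x)$ lies within $\Gamma$-distance $c(3)$ of $b$. Reversing $\gamma$, and keeping $z$ and $b$, we get the same for $\pi_A(y)$. Hence $d_A(x,y)\le2c(3)\le K$.
\end{proof}

\begin{corol}\label{c:lip}
If $\dG(x,y)\le m$, where $m\ge1$ is an integer, then $d_A(x,y)\le Km$.
\end{corol}

\begin{proof}
By the triangle inequality we may assume $m=1$. If $x,y\in A$, then $d_A(x,y)=\dG(x,y)\le K$. Otherwise a geodesic from $x$ to $y$, having length at most $1$, avoids $\hat A$, and Lemma~\ref{l:bgi} applies.
\end{proof}

\begin{corol}\label{c:undist}
There is an integer $L$ such that every $h\in H_j$ is represented by a word in $S_j$ of length at most $L|h|$, for each $j$.
\end{corol}

\begin{proof}
Choose $L$ so that, for each $j$, the finitely many elements of $H_j$ of length at most $K$ are represented by words in $S_j$ of length at most $L$. Let $1=x_0,x_1,\dots,x_m=h$ be a path in $\Gamma$ with $m=|h|$, and pick $h_k\in\pi_{H_j}(x_k)$. Then $h_0=1$ and $h_m=h$, and $|h_k^{-1}h_{k+1}|\le K$ by Corollary~\ref{c:lip}.
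\end{proof}

\subsection{The intermediate conjugates are short}

The following two lemmas prove Theorem~\ref{t:chain}.

\begin{lem}\label{l:short}
For every $i$ we have $|u_i|\le M$.
\end{lem}

\begin{proof}
Let $A$ be any coset. The paths $p$ and $q$ are injective, so by Lemma~\ref{l:sync} there is at most one time $t$ at which $p(t)=\hat A$ or $q(t)=\hat A$. This time is not $i$, because $p(i),q(i)\in G$. Hence $p$ and $q$ both avoid $\hat A$ on $[0,i]$, or they both avoid it on $[i,n]$. Accordingly, we use the first or the second of the inequalities
\begin{align*}
d_A(g_i,ug_i)&\le d_A(g_i,1)+d_A(1,u)+d_A(u,ug_i),\\
d_A(g_i,ug_i)&\le d_A(g_i,g)+d_A(g,ug)+d_A(ug,ug_i).
\end{align*}
The outer terms are at most $K$ by Lemma~\ref{l:bgi}, and the middle term is at most $KN$ by Corollary~\ref{c:lip}. So $d_A(g_i,ug_i)\le K(N+2)$ for every coset $A$.

By \eqref{e:cross}, each step of a geodesic from $g_i$ to $ug_i$ therefore joins elements at $\Gamma$-distance at most $K(N+2)$. By Lemma~\ref{l:disp} there are at most $N+2\delta$ steps. Thus $|u_i|=\dG(g_i,ug_i)\le M$.
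\end{proof}

\begin{lem}\label{l:moves}
For each $i<n$, the pair $u_i,u_{i+1}$ satisfies condition {\rm(a)} or {\rm(b)} of Theorem~\ref{t:chain}.
\end{lem}

\begin{proof}
Put $h=g_i^{-1}g_{i+1}$, so that $u_{i+1}=h^{-1}u_ih$. If the step of $p$ from $g_i$ to $g_{i+1}$ is an edge of $\Gamma$, then $|h|=1$ and (a) holds. Otherwise it crosses a coset $A=g_iH_j$, and $h\in H_j$. If $u_i\in H_j$, then (b) holds.

If $u_i\notin H_j$, then $uA\ne A$, so $q(i+\frac12)\ne\hat A=p(i+\frac12)$. By Lemma~\ref{l:sync}, the whole of $q$ avoids $\hat A$. Now \eqref{e:cross}, Lemma~\ref{l:bgi} and Corollary~\ref{c:lip} give
\[
|h|\le d_A(1,g)\le d_A(1,u)+d_A(u,ug)+d_A(ug,g)\le K(2N+1)\le M,
\]
and (a) holds.
\end{proof}

\subsection{Proof of Theorem~\ref{t:conj}}

\begin{proof}
An element is trivial if and only if it is conjugate to $1$. So each $H_j$ has solvable word problem, and by Theorem~\ref{t:word} so does $G$. The integers $K$, $\delta$ and $L$ do not depend on the input, and we build them into the algorithm.

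Given words for arbitrary $u,v\in G$, let $N\ge1$ bound their lengths and compute $M=K(N+2)(N+2\delta)$. Using the word problem, list the finite ball $B=\{x\in G:|x|\le M\}$ and locate $u$ and $v$ in it. Form the graph with vertex set $B$ in which two elements are adjacent when they satisfy (a) or (b).

This graph can be computed. Condition (a) takes finitely many calls to the word problem. For condition (b), compare each $x\in B$ with all words in $S_j$ of length at most $LM$. By Corollary~\ref{c:undist}, this decides whether $x\in H_j$, and if so it expresses $x$ in the generators of $H_j$. The conjugacy algorithm of $H_j$ then decides (b).

Adjacent vertices are conjugate in $G$. Conversely, if $u$ and $v$ are conjugate, then Theorem~\ref{t:chain} joins them by a path in the graph. Hence $u$ and $v$ are conjugate if and only if they lie in the same component of this finite graph, which can be checked.
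\end{proof}

\end{document}
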